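\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of the transfer principle for unirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman and Riedl showed that a unirational hypersurface stays unirational when its
variables are replaced by forms of high collective strength. We give a short,
self-contained proof. Once the statement is extended to fiber products and to forms
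of mixed degrees, it serves as its own induction hypothesis: applying it to the
Taylor coefficients of the forms makes the remaining equations linear.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we want to solve $g(y)=c$ for a cubic form $g$. If $v$ is a vector
with $g(v)=0$, then
\[
g(y+sv)=g(y)+s\,q(y)+s^2\ell(y),
\]
with $q$ quadratic and $\ell$ linear. From any solution of $q(y)=1$, $\ell(y)=0$
we get a solution $y+(c-g(y))v$ of the original equation. A cubic equation has
thus been traded for two equations of lower degree. Can one reach almost every
solution by trades of this kind? We show that one can, for any system of forms
whose singularities have high codimension. This gives a new proof of the main
theorem of Erman and Riedl \cite[Theorem~1.1]{ER}.

\begin{theorem}[Erman--Riedl]\label{thm:main}
For all $d$ and $n$ there is an integer $R$ with the following property. Suppose
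that forms $g_0,\dots,g_n\in\CC[y_0,\dots,y_N]$ of degree $d$ cut out a complete
intersection that is smooth in codimension $R$. Then for every form $F$ defining a
unirational hypersurface in $\PP^n$, the hypersurface
$V(F(g_0,\dots,g_n))\subseteq\PP^N$ is unirational.
\end{theorem}

In particular, $R$ does not depend on the degree of $F$. We deduce
Theorem~\ref{thm:main} from a more flexible statement. In it, $\Brk(g)$ is the
Birch rank of $g$: the codimension of the locus where the differential of $g$ is
not surjective.

\begin{theorem}\label{thm:fiber}
For all $d,r\geq 1$ there is an integer $R(d,r)$ with the following property. Let
$E$ be a complex vector space, and let $g\colon E\to\CC^r$ be given by forms of
positive degrees at most $d$, with $\Brk(g)\geq R(d,r)$. Then for every unirational
variety $Z$ and every morphism $p\colon Z\to\CC^r$, the fiber product
\[
X=\{(z,y)\in Z\times E : g(y)=p(z)\}
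\]
is irreducible and unirational.
\end{theorem}

The proof in \cite{ER} follows the construction of Morin \cite{Morin}, as
developed in \cite{PS,HMP}. It controls the dimension and irreducibility of Fano
schemes, and deduces that residual complete intersections vary maximally. It then
proves a unirationality theorem for families of complete intersections with a
marked plane, and applies this to a plane common to all fibers of
$[g_0:\dots:g_n]$. Each step of that induction must carry along a family, a
plane in each member, and a genericity condition on the plane.

Here the induction hypothesis is Theorem~\ref{thm:fiber} itself. At every stage
there is a single system of forms with constant coefficients, and all parameters
are absorbed into $Z$, on which there is no genericity condition. The inductive
step consists of two dimension counts and the substitution above. It needs no
residual intersections, no separate theorem about families, and no criterion for
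irreducibility, which comes out of the induction. No earlier unirationality theorem
is used. Our constant is explicit, but it grows faster than the one in \cite{ER};
see Remark~\ref{rem:bounds}.

Several ingredients have precedents. Using a linear space to lower the degree goes
back to Morin. The specialization in Lemma~\ref{lem:taylor} is the one Erman and
Riedl use for their Fano transfer principle \cite[Lemma~3.1]{ER}. Imposing
conditions of lower degree by induction is Brauer's method \cite{Brauer}, which
Bik, Draisma and Snowden \cite{BDS} use to make an equation linear in one variable
and so prove density of rational points. The closest geometric construction is
Cheng's \cite{Cheng}, which parametrizes general complete intersections by highly
tangent lines, again by an induction on families with a marked plane. The lines
$y+sv$ in our opening example are lines of this kind, with the point of tangency
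at infinity. What we add is the induction through fiber products.

We fix conventions in \S\ref{sec:background}. The two dimension counts are in
\S\ref{sec:taylor} and \S\ref{sec:sections}. We prove Theorem~\ref{thm:fiber} in
\S\ref{sec:fiber} and Theorem~\ref{thm:main} in \S\ref{sec:composition}.

\section{Background and definitions}\label{sec:background}

The ground field is $\CC$, vector spaces are finite-dimensional, and fiber products
carry their reduced structure. A variety is \emph{unirational} if some rational map
to it from an affine space has dense image. Such a variety is irreducible.
Unirationality passes to products, and to the target of any morphism with dense
image.

The empty set has codimension $\infty$. As in \cite[\S2]{ER}, singular loci of
projective schemes are measured on their affine cones. So for $d\geq2$ the vertex
counts as a singular point in Theorem~\ref{thm:main}.

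\begin{defn}[cf.\ \cite{Birch}]
For a polynomial map $g\colon E\to\CC^r$, let $\Sigma(g)\subseteq E$ be the closed
set where the differential of $g$ is not surjective. The \emph{Birch rank} of $g$
is $\Brk(g)=\codim_E\Sigma(g)$.
\end{defn}

Omitting some coordinates of $g$ cannot decrease $\Brk(g)$. We record two standard
facts.

\begin{lemma}\label{lem:open}
If $\Brk(g)\geq r$, then for every morphism of varieties $Z\to\CC^r$ the projection
$Z\times_{\CC^r}E\to Z$ is an open map.
\end{lemma}

\begin{proof}
A component of a fiber of $g$ has codimension at most $r$. It either lies in
$\Sigma(g)$ or contains a point where $g$ is a submersion, so its codimension is
exactly $r$. A morphism of smooth varieties whose nonempty fibers all have the
expected dimension is flat \cite[Theorem~23.1]{Matsumura}. Flatness is preserved by
base change, and flat morphisms of finite type are open
\cite[III, Proposition~9.2 and Exercise~9.1]{Hartshorne}.
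\end{proof}

\begin{lemma}\label{lem:leading}
Let $C$ be the zero set, in a vector space $U$, of some polynomials of degree at
most $\delta$. Let $C_\infty$ be the zero set of their homogeneous parts of degree
$\delta$. Then $\codim_U C\geq\codim_L(C_\infty\cap L)$ for every linear subspace
$L\subseteq U$.
\end{lemma}

\begin{proof}
We may assume $C\neq\emptyset$. The closure $\widehat C\subseteq U\oplus\CC$ of the
cone over $C\times\{1\}$ has the same codimension as $C$, and all its components
contain the origin. By the affine dimension theorem
\cite[I, Proposition~7.1]{Hartshorne}, $\widehat C\cap(L\oplus0)$ has codimension
at most $\codim_UC$ in $L$. Homogenizing the equations shows that this
intersection lies in $C_\infty\cap L$.
\end{proof}

\section{Birch rank of Taylor coefficients}\label{sec:taylor}

Let $g=(g_1,\dots,g_r)\colon E\to\CC^r$, where $g_i$ is a form of degree $d_i$ and
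$1\leq d_i\leq d$. Assume $d\geq 2$, and set
\begin{equation}\label{eq:km}
k=r\binom{r+d-1}{d-1},\qquad m=r\binom{k+d}{d}.
\end{equation}
Let $\cP=\bigoplus_i\CC[s_1,\dots,s_k]_{<d_i}$ be the space of polynomial maps
$\CC^k\to\CC^r$ whose $i$th component has degree less than $d_i$. For
$v\in H=\Hom(\CC^k,E)$, define
\[
T_v\colon E\to\cP,\qquad T_v(y)(s)=g(y+vs)-g(vs).
\]
We use the monomial basis of $\cP$. The coefficient of $s^\alpha$ in the $i$th
component of $T_v(y)$ is a form in $y$ of degree $d_i-|\alpha|\geq1$, and for
$\alpha=0$ it is $g_i(y)$.

\begin{lemma}\label{lem:taylor}
There is a $v\in H$ with $g\circ v=0$ and $\Brk(T_v)\geq\Brk(g)-m$.
\end{lemma}

The mechanism is already visible with one form and one direction.

\begin{example}
For $g=\sum y_j^3$ and a direction $(v_j)$, the coefficients of $1,s,s^2$ are
$\sum y_j^3$, $3\sum v_jy_j^2$ and $3\sum v_j^2y_j$. A linear relation among their
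gradients in $y$ reads
\[
\lambda_0y_j^2+2\lambda_1v_jy_j+\lambda_2v_j^2=0\quad\text{for all }j.
\]
On the subspace $v=ty$, for a general scalar $t$, these equations say that the
gradient of $g$ vanishes at $y$. So the relation imposes at least $\Brk(g)$
conditions on $(y,v)$.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Let $\Gamma\subseteq E\times H$ be the closed set of pairs $(y,v)$ with
$y\in\Sigma(T_v)$. The differential of $T_v$ at $y$ sends $u\in E$ to
$(\partial_ug)(y+vs)\in\cP$. Hence $\Gamma$ is the union, over the nonzero
functionals $\lambda=(\lambda_1,\dots,\lambda_r)\in\cP^*$, of the sets
$\Gamma_\lambda$ defined by
\begin{equation}\label{eq:relation}
\sum_i\lambda_i\big((\partial_ug_i)(y+vs)\big)=0\quad\text{for all }u\in E.
\end{equation}
The $i$th summand is homogeneous of degree $d_i-1$ in $(y,v)$.

Fix $\lambda$, and let $e$ be the largest $d_i$ with $\lambda_i\neq0$. By the
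multinomial theorem, the powers $(1+\ell)^{e-1}$, for $\ell$ a linear form in $s$,
span $\CC[s_1,\dots,s_k]_{<e}$. So we can choose $\ell$ such that the numbers
$c_i=\lambda_i((1+\ell)^{e-1})$, for $d_i=e$, are not all zero. Let
$L\cong E$ be the linear subspace of pairs $(y,v)$ with $vs=\ell(s)y$ for all $s$.
On $L$, the parts of degree $e-1$ of the equations \eqref{eq:relation} become
\[
\sum_{d_i=e}c_i\,(\partial_ug_i)(y)=0\quad\text{for all }u\in E,
\]
and these force $y\in\Sigma(g)$. By Lemma~\ref{lem:leading},
$\codim\Gamma_\lambda\geq\Brk(g)$. Letting $\lambda$ vary, we get
\[
\codim\Gamma\geq\Brk(g)-\dim\cP.
\]

The set $I=\{v\in H: g\circ v=0\}$ contains $0$ and is defined by
$b=\sum_i\binom{k+d_i-1}{d_i}$ equations, so it has codimension at most $b$. Choose
$v\in I$ with $\Brk(T_v)$ maximal. Every fiber of $\Gamma\to H$ over $I$ has
codimension at most $\Brk(T_v)$ in $E$, so $\codim\Gamma\leq b+\Brk(T_v)$. The
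lemma follows, since $b+\dim\cP=\sum_i\binom{k+d_i}{d_i}\leq m$.
\end{proof}

\section{Polynomial maps with a linear section}\label{sec:sections}

Keep the notation of \S\ref{sec:taylor}. Let $W\subseteq\CC^r$ be the coordinate
subspace indexed by the $i$ with $d_i=d$, and let
$\cP_0=\{Q\in\cP: Q(0)=0\}$. Since $d\geq2$, every linear map $\CC^k\to W$ belongs
to $\cP_0$. The conditions $q=1$, $\ell=0$ of the introduction now take the form
\[
\cS=\{(A,Q)\in\Hom(W,\CC^k)\times\cP_0 : Q(Aw)=w\text{ for all }w\in W\}.
\]
The next lemma is a variant of the classical incidence count for linear spaces on
a complete intersection.

\begin{lemma}\label{lem:sections}
The variety $\cS$ is unirational, and its image in $\cP_0$ is dense.
\end{lemma}

\begin{proof}
If $W=0$ then $\cS=\cP_0$, so assume $a=\dim W\geq1$. Fix an injective linear map
$A_0\colon W\to\CC^k$. The $Q$ with $(A_0,Q)\in\cS$ form an affine subspace $M$ of
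$\cP_0$, which is nonempty because it contains any linear left inverse of $A_0$.
Every $A$ occurring in $\cS$ is injective, so the map
\[
\GL_k\times M\to\cS,\qquad(\gamma,Q)\mapsto(\gamma A_0,\,Q\circ\gamma^{-1})
\]
is surjective. Thus $\cS$ is unirational.

Now take any $Q\in\cP_0$. The condition $Q\circ A=0$ holds for $A=0$, and it
consists of at most $r\big(\binom{a+d-1}{d-1}-1\big)\leq k-a$ equations on $A$. The
non-injective maps have codimension $k-a+1$ in $\Hom(W,\CC^k)$, so some injective
$A$ satisfies $Q\circ A=0$. Let $B\colon\CC^k\to W$ be a linear left inverse of
$A$. Then $(\epsilon^{-1}A,\,Q+\epsilon B)\in\cS$ for all $\epsilon\neq0$, so $Q$
lies in the closure of the image of $\cS$.
\end{proof}

\section{Unirationality of fiber products}\label{sec:fiber}

With $m$ as in \eqref{eq:km}, define
\[
R(1,r)=r,\qquad R(d,r)=m+R(d-1,m)\quad\text{for }d\geq2.
\]
Then $R(d,r)$ is increasing in $r$, and $R(d,r)\geq r$.

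\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
We induct on $d$, for all $r$ at once. If $d=1$, then $g$ is a linear surjection
and $X\cong Z\times\ker g$. Let $d\geq2$, take $v$ from Lemma~\ref{lem:taylor}, and
put $T=T_v$. Thus
\[
T(y)(s)=g(y+vs)\qquad\text{and}\qquad\Brk(T)\geq R(d-1,m)\geq m\geq\dim\cP.
\]

View $W\subseteq\CC^r\subseteq\cP$ as spaces of constant maps. The composite
$\overline T\colon E\to\cP/W$ is obtained from $T$ by omitting the $g_i$ of degree
$d$. It is therefore given by at most $m$ forms of positive degrees at most $d-1$,
and $\Brk(\overline T)\geq R(d-1,m)$. By Lemma~\ref{lem:sections}, $Z\times\cS$ is
unirational. Apply the induction hypothesis to $\overline T$ and the morphism
$Z\times\cS\to\cP/W$ that sends $(z,A,Q)$ to the class of $p(z)+Q$. We find that
\[
X'=\{(z,A,Q,y)\in Z\times\cS\times E : p(z)+Q-T(y)\in W\}
\]
is unirational.

At a point of $X'$, write $w=p(z)+Q-T(y)\in W$. Then
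$g(y+vs)=p(z)+Q(s)-w$ for all $s\in\CC^k$. Taking $s=Aw$ gives $g(y+vAw)=p(z)$, so
we have a morphism
\[
\rho\colon X'\to X,\qquad(z,A,Q,y)\mapsto(z,\,y+vAw).
\]

It remains to see that $\rho$ has dense image. Since $T(y)(0)=g(y)$, the map
\[
\tau\colon X\to Z\times\cP_0,\qquad(z,y)\mapsto(z,\,T(y)-p(z))
\]
is the base change of $T$ along $(z,Q)\mapsto p(z)+Q$. By Lemma~\ref{lem:open} it
is open. The image $D\subseteq\cP_0$ of $\cS$ is dense by
Lemma~\ref{lem:sections}, so $\tau^{-1}(Z\times D)$ is dense in $X$. Given $(z,y)$
in this set, put $Q=T(y)-p(z)$ and choose $A$ with $(A,Q)\in\cS$. Then $(z,A,Q,y)$
is a point of $X'$ with $w=0$, and $\rho$ sends it to $(z,y)$. Hence $X$ is
irreducible and unirational.
\end{proof}

\section{Composition of forms and the proof of Theorem~\ref{thm:main}}
\label{sec:composition}

We return to projective space by passing to affine cones.

\begin{cor}\label{cor:preimage}
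Let $g=(g_0,\dots,g_n)$ be forms of degree $d$ on $\CC^{N+1}$ with
$\Brk(g)\geq R(d,n+1)$, and let $\phi\colon\PP^N\dashrightarrow\PP^n$ be the map
they define. Let $Z\subseteq\PP^n$ be a unirational closed subvariety with affine
cone $\widehat Z$. Then $\PP(g^{-1}(\widehat Z))$ is unirational and equals the
closure of $\phi^{-1}(Z)$.
\end{cor}

\begin{proof}
The cone $\widehat Z$ is birational to $Z\times\CC$, so $g^{-1}(\widehat Z)$ is
unirational by Theorem~\ref{thm:fiber}. It dominates $\widehat Z$ by
Lemma~\ref{lem:open}. Its projectivization is therefore unirational and contains
$\phi^{-1}(Z)$ as a nonempty open subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R=R(d,n+1)$. The complete intersection $Y=g^{-1}(0)\subseteq\CC^{N+1}$ has
dimension $N-n$, and its singular locus is $Y\cap\Sigma(g)$. If $\Sigma(g)$ is
nonempty, then it is a closed cone, and intersecting it with the zero sets of
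$n+1$ forms lowers its dimension by at most $n+1$. Hence
\[
\dim\Sigma(g)\leq\dim(Y\cap\Sigma(g))+n+1\leq N+1-R.
\]
So $\Brk(g)\geq R$, and Corollary~\ref{cor:preimage} with $Z=V(F)$ shows that
$V(F(g_0,\dots,g_n))$ is unirational. If $F$ is reduced then so is $F\circ g$, by
the chain rule: a general point of $g^{-1}(\widehat Z)$ lies outside $\Sigma(g)$
and maps to a point where $dF\neq0$.
\end{proof}

\begin{remark}\label{rem:bounds}
For forms $g_0,\dots,g_n$ of one degree, $\Sigma(g)$ is the union of the singular
loci of their nontrivial linear combinations, which up to scalars are parametrized
by $\PP^n$. So collective smooth strength at least $R(d,n+1)+n$, in the sense of
\cite{ER}, implies the hypothesis of Corollary~\ref{cor:preimage}. This gives
\cite[Theorem~6.1]{ER} with a different threshold. For fixed $d$ ours is a
polynomial in $n$, but of higher degree than the threshold
$U_{\mathrm{str}}(d,\dots,d)$ stated there. We do not recover that numerical bound,
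which is not part of Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{HMP98}

\bibitem[BDS24]{BDS}
A.~Bik, J.~Draisma and A.~Snowden,
\emph{Two improvements in Brauer's theorem on forms}, arXiv:2401.02067 (2024).

\bibitem[Bir62]{Birch}
B.~J.~Birch, \emph{Forms in many variables},
Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[Bra45]{Brauer}
R.~Brauer, \emph{A note on systems of homogeneous algebraic equations},
Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem[Che25]{Cheng}
R.~Cheng, \emph{Unirationality of hypersurfaces via highly tangent lines},
arXiv:2511.07545 (2025).

\bibitem[ER24]{ER}
D.~Erman and E.~Riedl, \emph{A transfer principle for unirationality},
arXiv:2410.20051 (2024).

\bibitem[HMP98]{HMP}
J.~Harris, B.~Mazur and R.~Pandharipande, \emph{Hypersurfaces of low degree},
Duke Math. J. \textbf{95} (1998), 125--160.

\bibitem[Har77]{Hartshorne}
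R.~Hartshorne, \emph{Algebraic geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Mat86]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mor42]{Morin}
U.~Morin, \emph{Sull'unirazionalit\`a dell'ipersuperficie algebrica di qualunque
ordine e dimensione sufficientemente alta},
Atti Secondo Congresso Un. Mat. Ital. (Bologna, 1940), 1942, 298--302.

\bibitem[PS92]{PS}
K.~Paranjape and V.~Srinivas, \emph{Unirationality of the general complete
intersection of small multidegree}, in Flips and abundance for algebraic
threefolds, Ast\'erisque \textbf{211} (1992), 241--248.

\end{thebibliography}

\end{document}
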